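\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\DeclareMathOperator{\Glue}{Glue}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ks}{ks}

\begin{document}

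\title{$4$-manifolds with fundamental group $\Z$ and arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify compact oriented topological $4$-manifolds with fundamental group $\Z$ up to homeomorphism rel.\ boundary, with no hypothesis on the boundary. The boundary may be disconnected, it need not be $\pi_1$-surjective, and its Alexander module is arbitrary. The classification involves a secondary invariant governed by a finite abelian group. We use it to construct arbitrarily large families of $4$-manifolds that agree on all the invariants of the earlier classifications, but are pairwise not homotopy equivalent rel.\ boundary.
\end{abstract}
\maketitle

All manifolds in this paper are compact, oriented and topological. Closed $4$-manifolds with fundamental group $\Z$ are determined by their equivariant intersection form and Kirby-Siebenmann invariant~\cite{FQ,SW}, and simply-connected $4$-manifolds with a given connected boundary were classified by Boyer~\cite{B86,B93}. Conway, Piccirillo and Powell~\cite{CPP}, building on~\cite{CP}, classified the $4$-manifolds $M$ with $\pi_1(M)\cong\Z$ and boundary $Y$ under three hypotheses: $Y$ is connected, $\pi_1(Y)\to\pi_1(M)$ is onto, and the Alexander module $H_1(Y;\Z[t^{\pm1}])$ is torsion. Conway and Kasprowski~\cite[Theorem~1.6]{CK} later extended the uniqueness half of that result. They keep the first two hypotheses, and allow the Alexander module to be the direct sum of a free module and a torsion module. They also report that Kreck and Teichner announced a similar uniqueness result for spin manifolds in 2020.

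Here we remove all three hypotheses, for both existence and uniqueness. Informally, the answer is as follows. A surgery description of $Y$ gives a Hermitian matrix $\alpha$ over $\Z[t^{\pm1}]$. The $4$-manifolds with fundamental group $\Z$ and boundary $Y$ correspond to the ways of enlarging $\alpha$ to an invertible Hermitian matrix, together with a Kirby-Siebenmann invariant in the non-spin case and some spin structure data in the spin case.

We then describe these enlargements in terms of the intersection form of $M$. For torsion Alexander modules this recovers the automorphism invariant of~\cite{CPP}. In general there is also a secondary invariant. We give examples in which it is detected neither by spin structures nor by the Kirby-Siebenmann invariant. Thus the criterion of Conway and Kasprowski becomes false if their hypothesis on the Alexander module is dropped.

\section{Statement of results}\label{sec:results}

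Set $\La:=\Z[t^{\pm1}]$. Fix a nonempty closed $3$-manifold $Y$ with components $Y_1,\dots,Y_m$, and any class $\varphi\in H^1(Y;\Z)$. Define $n_i\geq0$ by $\varphi(\pi_1(Y_i))=n_i\Z$, and order the components so that $n_i>0$ exactly when $i\leq r$. The \emph{Alexander module} $H_1(Y;\La)$ is the first homology of the $\Z$-cover determined by $\varphi$.

\begin{definition}
A \emph{filling} of $(Y,\varphi)$ is a connected $4$-manifold $M$ with an isomorphism $\pi_1(M)\cong\Z$ and an orientation-preserving homeomorphism $\partial M\cong Y$, such that the resulting generator of $H^1(M;\Z)$ restricts to $\varphi$. A map between fillings is \emph{rel.\ boundary} if it is the identity on $Y$ and respects the identifications of the fundamental groups with $\Z$.
\end{definition}

The last condition is automatic unless $\varphi=0$. By a \emph{form} we mean a possibly degenerate Hermitian form on a finitely generated free $\La$-module. For a filling $M$, the quotient $H_M$ of $H_2(M;\La)$ by its torsion submodule is free (Lemma~\ref{lem:homology}), so equivariant intersections define a form $(H_M,\lambda_M)$.

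\subsection{The classification result}

The Blanchfield form is not enough to describe a general $Y$. We use a surgery description instead.

\begin{definition}\label{def:cap}
A \emph{cap} for $(Y,\varphi)$ is a $4$-manifold $W=W_1\sqcup\dots\sqcup W_m$ with $\partial W_i=-Y_i$, of the following kind. Set $K_i:=S^1\times D^3$ for $i\leq r$ and $K_i:=D^4$ for $i>r$. Then $W_i$ is obtained from $K_i$ by attaching $2$-handles along null-homotopic curves, and $\varphi$ extends to a class on $W$ that takes the value $n_i$ on the core circle of $K_i$ for $i\leq r$.
\end{definition}

Caps always exist (Lemma~\ref{lem:caps}), and we fix one. The module $V:=H_2(W;\La)$ is free, with one generator for each $2$-handle. Its equivariant intersection form $\alpha$ is the equivariant linking matrix of the attaching link, and $\coker\alpha\cong H_1(Y;\La)$. The group $\Z^m$ acts on $(V,\alpha)$ by isometries: $(k_1,\dots,k_m)$ multiplies the summand $H_2(W_i;\La)$ by $t^{k_i}$.

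\begin{definition}\label{def:gluing}
A \emph{gluing} of a form $(H,\lambda)$ to $(V,\alpha)$ is a quadruple $(P,\mu,\iota,j)$, where $(P,\mu)$ is a nonsingular form and $\iota\colon H\to P$ and $j\colon V\to P$ are form-preserving split injections with $\iota(H)=j(V)^\perp$. Two gluings are \emph{isomorphic} if there is an isometry between them that commutes with both injections. We write $\Glue(\lambda,\alpha)$ for the set of isomorphism classes.
\end{definition}

The group $\Aut(\lambda)\times\Z^m$ acts on $\Glue(\lambda,\alpha)$ by precomposition. If $M$ is a filling with $\lambda_M\cong\lambda$, then the intersection form of the closed manifold $M\cup_YW$ determines an orbit $g_M$, the \emph{gluing invariant} of $M$. Our last invariant $\kappa(M)$ lies in
\[
\cK_\lambda:=\begin{cases}\Z_2&\text{if $\lambda$ is odd,}\\ \Z_2^r/\langle(n_1,\dots,n_r)\rangle&\text{if $\lambda$ is even.}\end{cases}
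\]
In the odd case it is the Kirby-Siebenmann invariant. In the even case $M$ is spin, and $\kappa(M)$ records its spin structure along one fixed framed circle in each of $Y_1,\dots,Y_r$. Details are in Constructions~\ref{cons:g} and~\ref{cons:kappa}.

\begin{theorem}\label{thm:main}
Suppose given
\begin{enumerate}
\item a closed $3$-manifold $Y$, a class $\varphi\in H^1(Y;\Z)$, and a cap with form $\alpha$;
\item a form $(H,\lambda)$;
\item an orbit $g\in\Glue(\lambda,\alpha)/(\Aut(\lambda)\times\Z^m)$;
\item an element $\kappa\in\cK_\lambda$.
\end{enumerate}
Then $(Y,\varphi)$ has a filling $M$ with $\lambda_M\cong\lambda$, $g_M=g$ and $\kappa(M)=\kappa$, and any two such fillings are homeomorphic rel.\ boundary.
\end{theorem}

Every connected $4$-manifold with fundamental group $\Z$ and nonempty boundary is a filling of some $(Y,\varphi)$. So Theorem~\ref{thm:main} and the closed case~\cite{FQ,SW} together cover all compact oriented $4$-manifolds with this fundamental group. As in~\cite{CPP}, forgetting the parametrisation of the boundary amounts to passing to orbits under the orientation-preserving homeomorphisms of $Y$ that preserve $\varphi$.

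\begin{example}
Let $Y$ consist of $r$ copies of $S^1\times S^2$, with every $n_i>0$. We may take $V=0$. Then $\lambda$ is realised exactly when it is nonsingular, and the gluing is unique. An odd form is realised by two fillings. An even form is realised by $2^r$ fillings if all the $n_i$ are even, and by $2^{r-1}$ fillings otherwise.
\end{example}

\subsection{The set of gluings}

A gluing $g$ identifies both $\coker\lambda$ and $\coker\alpha$ with the module $P/(\iota(H)+j(V))$, so it determines an isomorphism
\[\partial g\colon\coker\lambda\xrightarrow{\cong}\coker\alpha\cong H_1(Y;\La).\]
The information that $\partial g$ forgets is measured by the abelian group
\[
\cS(\lambda):=\frac{\{\beta\colon H^*\to H\mid\beta=\beta^*,\ \lambda\beta\lambda=0\}}{\{\gamma+\gamma^*\mid\gamma\colon H^*\to H,\ \lambda\gamma=0\}}.
\]
If $\lambda=\lambda_0\oplus(0)^{\oplus\rho}$ with $\det\lambda_0\neq0$, we write $\partial\lambda$ for the $\mathbb{Q}(t)/\La$-valued linking form that $\lambda_0^{-1}$ defines on $\coker\lambda_0$, which is the torsion submodule of $\coker\lambda$.

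\begin{theorem}\label{thm:algebra}
Let $(H,\lambda)$ and $(V,\alpha)$ be forms. Let $b\colon\coker\lambda\to\coker\alpha$ be an isomorphism, and let $B\colon H^*\to V^*$ be any lift of $b$.
\begin{enumerate}
\item There is a gluing $g$ with $\partial g=b$ if and only if the linear system
\begin{equation}\label{eq:system}
\alpha E+B\lambda=0,\qquad B^*E+C\lambda=1,\qquad C=C^*
\end{equation}
has a solution $E\colon H\to V$, $C\colon H^*\to H$.
\item In that case $\cS(\lambda)$ acts freely and transitively on $\{g\in\Glue(\lambda,\alpha)\mid\partial g=b\}$.
\item The group $\cS(\lambda)$ is finite.
\item Suppose that $\coker\alpha$ is the direct sum of $\La^\rho$ and a torsion module. Then $\partial\lambda$ and $\partial\alpha$ are defined, and~\eqref{eq:system} is solvable if and only if $b$ restricts to an isometry $\partial\lambda\cong-\partial\alpha$. Moreover $\cS(\lambda)\cong\Z_2^\rho$.
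\end{enumerate}
\end{theorem}

In particular we learn which forms occur for a given boundary.

\begin{corollary}\label{cor:forms}
A form $\lambda$ is realised by a filling of $(Y,\varphi)$ if and only if there is an invertible Hermitian block matrix over $\La$ with
\[\begin{pmatrix}\alpha&*\\ *&*\end{pmatrix}^{-1}=\begin{pmatrix}*&*\\ *&\lambda\end{pmatrix}.\]
If $H_1(Y;\La)$ is the direct sum of $\La^\rho$ and a torsion module, this holds if and only if $\lambda\cong\lambda_0\oplus(0)^{\oplus\rho}$ with $\det\lambda_0\neq0$ and $\partial\lambda_0\cong-\partial\alpha$.
\end{corollary}

\begin{remark}
We compare these statements with earlier work.
\begin{itemize}
\item Under the three hypotheses of~\cite{CPP} we have $\rho=0$, and $\partial\alpha\cong\Bl_Y$ by~\cite[Proposition~3.5]{CP}. Hence $\Glue(\lambda,\alpha)=\Iso(\partial\lambda,-\Bl_Y)$. The group $\Z^m=\Z$ acts through $\Aut(\lambda)$, and $\cK_\lambda=0$ for even $\lambda$. So Theorem~\ref{thm:main} specialises to the main theorem of~\cite{CPP}.
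\item The group $\Z_2^\rho$ in Theorem~\ref{thm:algebra}~(4) is the counterpart of the spin obstructions in~\cite{B86,CK}. The secondary obstruction of~\cite{CK} is represented by a Hermitian form on the Alexander module, that is, by some $\beta$ with $\beta\lambda=0$. The examples below use elements with $\lambda\beta\lambda=0$ but $\beta\lambda\neq0$.
\item Capping off a filling and studying the resulting lattice embedding is a standard way to obstruct smooth fillings; see e.g.~\cite{AMP}. For nondegenerate integral lattices, the correspondence between gluings and isometries of linking forms is classical~\cite{Nik}. The union of nondegenerate forms over $\La$ is used in~\cite{CP}.
\end{itemize}
\end{remark}

\subsection{Fillings with the same primary invariants}

Assume that $Y$ is connected and $\varphi$ is onto. An isometry $F\colon\lambda_{M_0}\cong\lambda_{M_1}$ is \emph{compatible} with the identity of $Y$, in the sense of~\cite{CK}, if $F$, $(F^*)^{-1}$ and the identity maps form an isomorphism between the exact sequences
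\begin{equation}\label{eq:compatible}
H_2(Y;\La)\to H_2(M_k;\La)\to H_2(M_k;\La)^*\to H_1(Y;\La),\qquad k=0,1.
\end{equation}
Suppose that such an $F$ exists. Suppose also that $-M_0\cup_YM_1$ is spin if the $M_k$ are spin, and that $\ks(M_0)=\ks(M_1)$ if they are not. When the Alexander module is the sum of a free module and a torsion module, \cite[Theorem~1.6]{CK} concludes that $M_0$ and $M_1$ are homeomorphic rel.\ boundary. For general Alexander modules this conclusion fails in both cases.

\begin{theorem}\label{thm:examples}
For every $n\geq1$ there are a connected $3$-manifold $Y$, an epimorphism $\varphi\colon\pi_1(Y)\to\Z$, and $2^n$ fillings of $(Y,\varphi)$ with vanishing Kirby-Siebenmann invariant, such that:
\begin{enumerate}
\item any two admit an isometry of intersection forms that is compatible with the identity of $Y$;
\item no two are homotopy equivalent rel.\ boundary.
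\end{enumerate}
The fillings can be taken to be non-spin. They can also be taken to be spin and to induce the same spin structure on $Y$.
\end{theorem}

These families cannot be made infinite, by Theorem~\ref{thm:algebra}~(3). In contrast, infinitely many fillings can share a form if their automorphism invariants are allowed to differ~\cite{CCP}.

\subsection*{Organisation}
Section~\ref{sec:technical} defines the invariants and reduces Theorem~\ref{thm:main} to a technical statement. Section~\ref{sec:prelim} constructs caps and lists the results that we quote. The technical statement is proved in Section~\ref{sec:proof}. Section~\ref{sec:algebra} proves Theorem~\ref{thm:algebra} and Corollary~\ref{cor:forms}, and Section~\ref{sec:examples} proves Theorem~\ref{thm:examples}.

\subsection*{Conventions}
From here on, homology and cohomology have coefficients in $\La$ unless others are shown. The involution on $\La$ is $\bar t=t^{-1}$. We write $H^*$ for the conjugate dual of a module and $B^*$ for the conjugate transpose of a matrix. A form is identified with its adjoint $\lambda=\lambda^*\colon H\to H^*$, and is \emph{nonsingular} if this map is bijective. It is \emph{even} if the additive map $x\mapsto\lambda(x,x)|_{t=1}\bmod2$ vanishes, and \emph{odd} otherwise. Finitely generated projective $\La$-modules are free~\cite{Swan}. Embeddings are locally flat, and we use topological general position and normal bundles~\cite[Chapter~9]{FQ} without comment.

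\section{The main technical statement}\label{sec:technical}

This section constructs the invariants, states the theorem that occupies most of the paper, and deduces Theorem~\ref{thm:main} from it.

Suppose that a manifold $Z$ is equipped with a $\Z$-cover whose components are simply-connected. Caps and fillings are examples. Then $H_1(Z)=0$, and $H_0(Z)$ is a sum of modules $\La/(t^n-1)$ with $n\geq0$, so it has projective dimension at most one. The universal coefficient spectral sequence shows that
\begin{equation}\label{eq:uct}
H^2(Z)\cong H_2(Z)^*\qquad\text{and}\qquad H^1(Z)\text{ is torsion}.
\end{equation}
In particular the sequence of the pair $(W,Y)$ reads $V\xrightarrow{\alpha}V^*\to H_1(Y)\to0$. We identify $\coker\alpha$ with $H_1(Y)$ using the negative of the connecting homomorphism.

Fix the $\Z$-cover $W^\infty\to W$ determined by $\varphi$, and let $Y^\infty$ be its restriction to $Y$. A \emph{marking} of a filling $M$ is an equivariant identification $\partial\widetilde M\cong Y^\infty$ that covers $\partial M\cong Y$. The group $\Z^m$ acts freely and transitively on the markings. For a marked filling we set $X_M:=M\cup_YW$, with the $\Z$-cover $\widetilde M\cup W^\infty$. Let $(P_M,\mu_M)$ be the equivariant intersection form of $X_M$, and let $j_M\colon V\to P_M$ be induced by inclusion.

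\begin{lemma}\label{lem:homology}
Let $M$ be a marked filling.
\begin{enumerate}
\item The map $\pi_1(M)\to\pi_1(X_M)$ is an isomorphism.
\item The module $H_M$ is free, inclusion induces a map $\iota_M\colon H_M\to P_M$, and $(P_M,\mu_M,\iota_M,j_M)$ is a gluing of $\lambda_M$ to $\alpha$.
\item If $Y$ is connected and $\varphi$ is onto, then $H_2(M)=H_M$.
\item $M$ is spin if and only if $\lambda_M$ is even. The same holds for closed manifolds with fundamental group $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript from $X_M$, $P_M$, $\mu_M$ and $j_M$. The map $\pi_1(Y_i)\to\pi_1(W_i)$ is onto, and its kernel is the kernel of $\varphi$, which dies in $M$. So (1) follows from van Kampen's theorem. Hence $P$ is free and $\mu$ is nonsingular, by Theorem~\ref{thm:tools}~(a) below.

By excision and duality, $H_k(X,M)\cong H_k(W,Y)\cong H^{4-k}(W)$. The sequence of the pair $(X,M)$ therefore reads
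\[H^1(X)\to H^1(W)\to H_2(M)\to P\xrightarrow{j^*\mu}V^*\to0.\]
The surjection $j^*\mu$ splits. So $j$ is split injective, and $j(V)^\perp=\ker(j^*\mu)$ is a summand of $P$, hence free. As $H^1(W)$ is torsion and $P$ is free, the kernel of $H_2(M)\to P$ is exactly the torsion submodule. This proves (2). In the situation of (3), the inclusion $W\to X$ is an isomorphism on $\pi_1$. So $H^1(X)\to H^1(W)$ is bijective and $H_2(M)$ injects into $P$.

For (4), note that $H_1(M;\Z)$ is free, so $w_2(M)$ is determined by its values on $H_2(M;\Z)$. Since $H_2(\Z;\Z)=0$, every class in $H_2(M;\Z)$ comes from some $x\in\pi_2(M)=H_2(M)$. Finally $w_2(x)=\lambda_M(x,x)|_{t=1}\bmod2$. This argument also applies to closed manifolds.
\end{proof}

\begin{construction}[The gluing invariant]\label{cons:g}
Let $M$ be a filling. Choose a marking and an isometry $F\colon\lambda\cong\lambda_M$, and let $g_M$ be the orbit of $(P_M,\mu_M,\iota_MF,j_M)$. Changing the two choices acts by $\Z^m$ and by $\Aut(\lambda)$ respectively, so the orbit is well defined. A homotopy equivalence $M\to M'$ rel.\ boundary extends by the identity of $W$ to a degree one homotopy equivalence $X_M\to X_{M'}$. Hence $g_M$ is invariant under homotopy equivalence rel.\ boundary.
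\end{construction}

Let $\mathfrak s$ be a spin structure on a $3$-manifold and let $c$ be a framed knot. We write $\mathfrak s(c)\in\Z_2$ for the obstruction to extending $\mathfrak s$ over a $2$-handle attached along $c$. This number is additive under framed band sums, and it changes by one when a twist is added to the framing. Acting on $\mathfrak s$ by a mod $2$ cohomology class $x$ changes it by $x(c)$.

\begin{construction}[The invariant $\kappa$]\label{cons:kappa}
If $\lambda_M$ is odd, set $\kappa(M):=\ks(M)$. For $i\leq r$, let $s_i:=S^1\times\{\mathrm{pt}\}\subset\partial K_i$, with the product framing. We arrange once and for all that the attaching link misses $s_i$, so that $s_i\subset Y_i$. If $\lambda_M$ is even, choose a spin structure $\mathfrak s$ on $M$ and set
\[\kappa(M):=[(\mathfrak s(s_1),\dots,\mathfrak s(s_r))]\in\Z_2^r/\langle(n_1,\dots,n_r)\rangle.\]
The two spin structures on $M$ give the same answer, since $\varphi(s_i)=n_i$.
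\end{construction}

An \emph{isometry under $V$} between two gluings to $\alpha$ is an isometry $G\colon P\to P'$ with $Gj=j'$. It carries $j(V)^\perp$ onto $j'(V)^\perp$. So two gluings of $\lambda$ to $\alpha$ are isometric under $V$ exactly when they lie in the same $\Aut(\lambda)$-orbit.

\begin{theorem}\label{thm:technical}
Let $W$ be a cap for $(Y,\varphi)$.
\begin{enumerate}
\item Let $(P,\mu,\iota,j)$ be a gluing of $\lambda$ to $\alpha$, and let $\kappa\in\cK_\lambda$. There is a marked filling $M$ with $\kappa(M)=\kappa$ such that $P_M$ is isometric to $P$ under $V$.
\item Let $M_0$ and $M_1$ be marked fillings, let $G\colon P_{M_0}\to P_{M_1}$ be an isometry under $V$, and suppose that $\kappa(M_0)=\kappa(M_1)$. There is a marking-preserving homeomorphism $\Phi\colon M_0\to M_1$ rel.\ boundary such that $\Phi\cup\mathrm{Id}_W$ induces $G$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:technical}]
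Existence follows from (1), applied to a representative of $g$. If two fillings have the same gluing invariant, we can mark them so that their gluings lie in the same $\Aut(\lambda)$-orbit. These gluings are then isometric under $V$, and (2) gives uniqueness.
\end{proof}

\section{Caps and tools from $4$-manifold topology}\label{sec:prelim}

\subsection{Constructing caps}
The following two lemmas are standard.

\begin{lemma}\label{lem:caps}
Every pair $(Y,\varphi)$ has a cap.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected. If $\varphi=0$, this is the Lickorish-Wallace theorem. Otherwise, choose a connected surface $\Sigma\subset Y$ dual to the primitive class $\varphi/n_1$, and disjoint curves on $\Sigma$ that cut it into a connected planar surface. Push these curves off $\Sigma$ and perform surgery on them with the surface framing. In the resulting manifold, $\Sigma$ compresses to a nonseparating sphere. So this manifold is $(S^1\times S^2)\#Y''$, with $\Sigma$ homologous to $\{1\}\times S^2$. Further surgeries in the summand $Y''$ produce $S^1\times S^2$.

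At each stage the class dual to $\Sigma$ vanishes on the surgery curves. Hence $\varphi/n_1$ extends over the trace of the surgeries, and the extension restricts to a generator of $H^1(S^1\times S^2;\Z)$. Read backwards, the trace consists of $2$-handles attached to $S^1\times S^2$. The generator vanishes on their attaching circles, so these are null-homotopic. Adding $S^1\times D^3$ gives a cap.
\end{proof}

\begin{lemma}\label{lem:handles}
Let $W$ be obtained from $S^1\times D^3$ by attaching $2$-handles along a possibly empty link with null-homotopic components and equivariant linking matrix $\alpha$. Let $\mu$ be a Hermitian matrix with upper left block $\alpha$. Then further $2$-handles can be attached along null-homotopic curves so that the equivariant intersection form becomes $\mu$.
\end{lemma}

\begin{proof}
We use the moves of~\cite[Section~5.2]{CPP}. Add a split unlink with one component for each new row. Band summing a new component with a meridian of another component, along a band that winds suitably around $S^1$, changes their equivariant linking number by any prescribed $\pm t^k$. In this way we arrange all the off-diagonal entries. Band summing a new component with its own meridian changes its diagonal entry by $\pm(t^k+t^{-k})$ plus an integer, and affects no other entry. Finally we correct the constant terms on the diagonal by changing the framings. The original link is never moved.
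\end{proof}

\subsection{Quoted results}

\begin{theorem}\label{thm:tools}
The following statements hold.
\begin{enumerate}
\item[(a)] \cite[Theorem~10.7A]{FQ}, \cite{SW}. If $X$ is a closed $4$-manifold with $\pi_1(X)=\Z$, then $H_2(X)$ is free and its intersection form is nonsingular. If two such manifolds have the same Kirby-Siebenmann invariant, then every isometry of their forms is induced by an orientation-preserving homeomorphism that respects the identifications of $\pi_1$ with $\Z$.
\item[(b)] \cite[Theorem~7.1A]{FQ}. A $5$-dimensional $h$-cobordism rel.\ boundary with fundamental group $\Z$ is a product rel.\ boundary. (Recall that $\operatorname{Wh}(\Z)=0$.)
\item[(c)] \cite[Section~11.6]{FQ}, \cite[Section~5.4]{CPP}. If $Y$ is connected, $\varphi$ is onto and $H_1(Y;\La)=0$, then $(Y,\varphi)$ has a filling that is homotopy equivalent to $S^1$.
\item[(d)] \cite[Theorem~10.3]{FQ}, \cite{StongSum}; see~\cite[Section~5.6]{CPP}. A non-spin $4$-manifold with fundamental group $\Z$ is homotopy equivalent rel.\ boundary, preserving orientations, to one with the opposite Kirby-Siebenmann invariant.
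\item[(e)] \cite[Theorem~5.1A]{FQ}, \cite[Theorem~A]{PRT}. Let $M$ be a $4$-manifold with $\pi_1(M)\cong\Z$. Let $\Delta_1,\dots,\Delta_r$ be generically immersed discs bounding a link in $\partial M$. Suppose that $d_1,\dots,d_r\in\pi_2(M)$ have equivariant intersection numbers $\Delta_i\cdot d_k=\delta_{ik}$ and $d_i\cdot d_k=0$ for all $i,k$. Then the link bounds disjointly embedded discs that induce the same framings as the $\Delta_i$, and removing these discs does not change the fundamental group.
\item[(f)] \cite[Section~10.2]{FQ}, \cite{FNOP}. The Kirby-Siebenmann invariant vanishes on smooth manifolds and is additive under gluing along boundary components. For closed spin manifolds it equals $\sigma/8\bmod2$.
\end{enumerate}
\end{theorem}

In (e), the condition on reduced self-intersection numbers from~\cite{PRT} holds automatically, because $M$ is orientable and $d_i\cdot d_i=0$.

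\section{Proof of Theorem~\ref{thm:technical}}\label{sec:proof}

\subsection{Plan}
Following~\cite{CP}, we call $(Y,\varphi)$ \emph{ribbon} if $Y$ is connected and $\varphi$ is onto.
\begin{itemize}
\item Step 1: Prove existence in the ribbon case. As in~\cite{B93,CPP}, we attach $2$-handles and then close off with a manifold that has no second homology. Reading the attaching link from the gluing avoids any need to invert $\lambda$.
\item Step 2: Prove uniqueness in the ribbon case. As in~\cite{CP}, we identify the union of the two fillings and bound it by an $h$-cobordism. The required lagrangian comes from the graph of $G$, so no linking form is needed.
\item Step 3: Enlarge an arbitrary cap, without changing its form, to a cap for a ribbon pair.
\item Step 4: Embed this enlargement in any given filling.
\item Step 5: Deduce the general case from the ribbon case.
\end{itemize}
In Steps 3 and 4 we connect the boundary by drilling out arcs, as is done for simply-connected manifolds in~\cite{OP}. The view of a filling as the exterior of a $\pi_1$-negligible embedding is close to~\cite[Theorem~10.5]{FQ} and~\cite{StongEmb}, although we do not apply those results directly.

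\subsection{Step 1: existence in the ribbon case}

\begin{proposition}\label{prop:existence}
Theorem~\ref{thm:technical}~(1) holds if $(Y,\varphi)$ is ribbon.
\end{proposition}

\begin{proof}
Since $j$ is split injective, the basis of $V$ given by the $2$-handles extends to a basis of $P$. Add a collar to $W$ and attach $2$-handles as in Lemma~\ref{lem:handles}. This gives $W^+\supset W$, and an isometry from $(P,\mu)$ to the form of $W^+$ under which $j$ is induced by inclusion.

The manifold $W^+$ is a cap for a ribbon pair $(-\partial W^+,\varphi^+)$, whose Alexander module is $\coker\mu=0$. By Theorem~\ref{thm:tools}~(c) this pair has a filling $B\simeq S^1$. Set
\[M:=\overline{W^+\setminus W}\cup B.\]
Then $M$ is obtained from $B$ by attaching $2$-handles, so $\pi_1(B)\to\pi_1(M)$ is onto. It is also injective, since the map to $\Z$ extends over $M$. Thus $M$ is a marked filling of $(Y,\varphi)$ with $X_M=B\cup W^+$.

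Apply Lemma~\ref{lem:homology} to the filling $B$ and the cap $W^+$. It shows that $H_2(W^+)\to P_M$ is a split injection whose image has orthogonal complement $H_B=0$. This map is therefore an isomorphism, and $P_M$ is isometric to $P$ under $V$.

If $\lambda$ is even then $\cK_\lambda=0$, and we are done. If $\lambda$ is odd, Theorem~\ref{thm:tools}~(d) realises the other value of $\ks$. By Construction~\ref{cons:g}, this does not change the gluing.
\end{proof}

\subsection{Step 2: uniqueness in the ribbon case}

Let $(Y,\varphi)$ be ribbon, and let $M_0$, $M_1$ and $G$ be as in Theorem~\ref{thm:technical}~(2). We abbreviate $X_{M_k}$ to $X_k$, and likewise for $P_k$, $\mu_k$ and $j_k$. The closed manifold $U:=-M_0\cup_YM_1$ has fundamental group $\Z$. Write $\lambda_U$ for its intersection form.

The kernel of $H_2(M_k)\to H_2(U)$ is a quotient of $H_3(U,M_k)\cong H^1(M_{1-k})$, which is torsion. As $H_2(M_k)$ is free by Lemma~\ref{lem:homology}, we may regard it as a submodule of $H_2(U)$. Consider also the space
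\[T:=X_0\cup_WX_1=U\cup_YW.\]
The map $H_2(U)\to H_2(T)$ is injective too, since $H_3(T,U)\cong H^1(W)$ is torsion and $H_2(U)$ is free.

\begin{lemma}\label{lem:lagrangian}
For every $x\in P_0$, the class $Gx-x\in H_2(T)$ is the image of a unique $\delta(x)\in H_2(U)$. The form $\lambda_U$ vanishes on $L:=\delta(P_0)$, and $H_2(U)=H_2(M_k)\oplus L$ for both $k=0$ and $k=1$.
\end{lemma}

\begin{proof}
The Poincar\'e duals of $x$ in $X_0$ and of $Gx$ in $X_1$ restrict to $j_0^*\mu_0x$ and $j_1^*\mu_1Gx$ in $H^2(W)=V^*$. These agree, since $G$ is an isometry under $V$. By Mayer-Vietoris, the two duals are the restrictions of a single class $\xi\in H^2(T)$. In $H_4(T;\Z)$ we have $[U]=[X_1]-[X_0]$. So $\delta(x):=\xi|_U\cap[U]$ maps to $Gx-x$. Uniqueness and linearity of $\delta$ follow from the injectivity of $H_2(U)\to H_2(T)$. For $y\in P_0$ we compute
\[
\lambda_U(\delta(y),\delta(x))=\langle\xi,\delta(y)\rangle=\langle\xi,Gy\rangle-\langle\xi,y\rangle=\mu_1(Gy,Gx)-\mu_0(y,x)=0.
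\]
Next, $\delta$ vanishes on $j_0(V)$. The composite
\[P_0\xrightarrow{\delta}H_2(U)\to H_2(U,M_1)\cong H_2(T,X_1)\cong H_2(X_0,W)\]
is the negative of the natural map. That map has kernel $j_0(V)$, and it is onto because $H_1(W)=0$. Hence $L\to H_2(U,M_1)$ is an isomorphism, which gives $H_2(U)=H_2(M_1)\oplus L$. Similarly, the composite of $\delta$ with $H_2(U)\to H_2(U,M_0)\cong H_2(X_1,W)$ is $G$ followed by the natural map. This gives the other splitting.
\end{proof}

\begin{proposition}\label{prop:uniqueness}
Theorem~\ref{thm:technical}~(2) holds if $(Y,\varphi)$ is ribbon.
\end{proposition}

\begin{proof}
The module $L\cong P_0/j_0(V)$ has the same rank $n$ as $H_2(M_0)\cong j_0(V)^\perp$. So $L$ is an isotropic summand of half rank in $H_2(U)$. Choose a basis $l_1,\dots,l_n$ of $L$. As $\lambda_U$ is nonsingular, there are classes $l_k'$ with $\lambda_U(l_i,l'_k)=\delta_{ik}$. Every Hermitian matrix over $\La$ can be written as $\operatorname{diag}(e_1,\dots,e_n)+\eta+\eta^*$ with $e_i\in\{0,1\}$. After adding elements of $L$ to the $l_k'$, the classes $l_1,l_1',\dots,l_n,l_n'$ therefore have Gram matrix $\bigoplus_i\bsm0&1\\1&e_i\esm$. They span a nonsingular submodule of full rank, so they form a basis.

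We claim that $\ks(U)=0$. In the odd case this follows from additivity. In the even case $\lambda_U$ is even on both summands of $H_2(M_0)\oplus L$, so $U$ is spin. Its signature is zero, and the claim follows from Theorem~\ref{thm:tools}~(f).

Let $Z$ be the boundary connected sum of $S^1\times D^4$ with $n$ linear $D^3$-bundles over $S^2$, where the $i$th bundle has $w_2=e_i$. The form of $\partial Z$ is $\bigoplus_i\bsm0&1\\1&e_i\esm$. The first generator of each block is a fibre sphere, and these spheres generate the kernel of the surjection $H_2(\partial Z)\to H_2(Z)$. By Theorem~\ref{thm:tools}~(a) we can identify $U$ with $\partial Z$ so that this kernel is $L$.

By Lemma~\ref{lem:lagrangian}, each inclusion $M_k\to Z$ is an isomorphism on $H_2$. It is also an isomorphism on $\pi_1$. Neither universal cover has homology above degree two: indeed $H_3(M_k)\cong H^1(M_k,Y)=0$, because the pair $(M_k,Y)$ is $1$-connected. So both inclusions are homotopy equivalences. After thickening $Y\subset U$ to a bicollar, $Z$ is an $h$-cobordism rel.\ boundary from $M_0$ to $M_1$.

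Theorem~\ref{thm:tools}~(b) now gives a homeomorphism $\Phi\colon M_0\to M_1$ rel.\ boundary that is homotopic in $Z$, rel.\ $Y$, to the inclusion of $M_0$. Since $Y$ is connected, $\Phi$ has a lift that preserves the markings. For $x\in P_0$, the classes $(\Phi\cup\mathrm{Id}_W)_*x$ and $x$ agree in $H_2(Z\cup_YW)$. So do $Gx$ and $x$, because $\delta(x)\in L$ dies in $Z$. As $X_1\to Z\cup_YW$ is a homotopy equivalence, we conclude that $(\Phi\cup\mathrm{Id}_W)_*=G$.
\end{proof}

\subsection{Step 3: enlarging the cap}

Now let $(Y,\varphi)$ be arbitrary. We view the exterior of the attaching link in $\partial K_i$ as a subset of $Y_i$.

For $i\leq r$, the sphere $R_i:=\{1\}\times S^2\subset\partial K_i$ meets each attaching circle algebraically zero times. Tubing it along arcs of these circles gives a closed connected surface $\Sigma_i\subset Y_i$ that meets $s_i$ once. This surface is homologous to $R_i$ in $\partial K_i$, and every loop on it can be pushed off it. So $\varphi$ vanishes on $\pi_1(\Sigma_i)$.

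\begin{construction}\label{cons:enlarge}
Let $K_0$ be a new copy of $S^1\times D^3$, and fix a spin structure $\mathfrak s_0$ on it. Form $Q$ from $(Y\times[0,1])\sqcup K_0$ by attaching $1$-handles $h_1,\dots,h_m$, where $h_i$ joins $\partial K_0$ to $Y_i\times\{1\}$. We place the foot of $h_i$ in the link exterior, away from $s_i$, $R_i$ and $\Sigma_i$. Fix a $\Z$-cover of $Q$ that extends $Y^\infty$ and the universal cover of $K_0$, and keep the name $\varphi$ for its class.

Choose disjoint knots $u_1,\dots,u_r\subset\partial K_0$ with $\varphi(u_i)=-n_i$, framed so that $\mathfrak s_0(u_i)=0$. Let $c_i$ be a framed band sum of $s_i\times\{1\}$ and $u_i$. We take the bands to be disjoint, with the $i$th band running once over $h_i$ and missing $R_i$, $\Sigma_i$ and the attaching link. Then $\varphi(c_i)=0$. Also $c_i$ meets each of $R_k$ and $\Sigma_k$ exactly once if $k=i$, and not at all otherwise.

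For $f=(f_1,\dots,f_r)\in\Z^r$, let $c_i(f)$ be $c_i$ with $f_i$ twists added to its framing. Let $Q(f)$ be the result of attaching $2$-handles to $Q$ along the $c_i(f)$. The cover extends over these handles. Set
\[W(f):=W\cup_{Y\times\{0\}}Q(f)\qquad\text{and}\qquad Y(f):=-\partial W(f).\]
\end{construction}

If a spin structure $\mathfrak s$ on $Q$ restricts to $\mathfrak s_0$ on $K_0$, then
\begin{equation}\label{eq:spin}
\mathfrak s(c_i(f))=\mathfrak s(s_i)+f_i\in\Z_2.
\end{equation}

\begin{lemma}\label{lem:enlarge}
The pair $(Y(f),\varphi)$ is ribbon, $W(f)$ is a cap for it, and inclusion induces an isometry $V\cong H_2(W(f))$. If $N$ is a marked filling of $(Y(f),\varphi)$, then $M:=Q(f)\cup N$ is a marked filling of $(Y,\varphi)$, and
\[(P_M,\mu_M,j_M)=(P_N,\mu_N,j_N).\]
In the odd case $\kappa(M)=\ks(N)$, and in the even case $\kappa(M)=[f]$.
\end{lemma}

\begin{proof}
Build $W(f)$ by attaching the $2$-handles of $W$ last. Before they are attached, we have the manifold $K(f)$ obtained from $K_0\natural K_1\natural\cdots\natural K_m$ by adding $2$-handles along the $c_i(f)$. Since $R_i$ is the belt sphere of the $1$-handle of $K_i$, these $2$-handles cancel the $1$-handles of $K_1,\dots,K_r$. So $K(f)\cong S^1\times D^3$, and $\varphi$ generates its first integral cohomology. The remaining attaching circles lie in $\ker\varphi$, so they are null-homotopic. Hence $W(f)$ is a cap for a ribbon pair. With $K:=K_1\sqcup\dots\sqcup K_m$, inclusions induce isomorphisms
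\[H_2(W)\cong H_2(W,K)\cong H_2(W(f),K(f))\cong H_2(W(f)),\]
and codimension zero inclusions preserve intersection numbers.

Turning the handles of $Q(f)$ upside down, $M$ is obtained from $N$ by attaching handles of index at least two. So $\pi_1(N)\to\pi_1(M)$ is onto, and it is injective because $\varphi$ extends over $M$. Thus $M$ is a marked filling, and $X_M=N\cup W(f)=X_N$. In particular $\lambda_M\cong\lambda_N$. As $Q(f)$ is smooth, $\ks(M)=\ks(N)$.

If $M$ is spin, one of its two spin structures restricts to $\mathfrak s_0$ on $K_0$. This spin structure extends over the $2$-handles of $Q(f)$, so~\eqref{eq:spin} gives $\kappa(M)=[f]$.
\end{proof}

\subsection{Step 4: embedding the enlargement in a filling}

\begin{proposition}\label{prop:split}
Let $M$ be a marked filling of $(Y,\varphi)$ and let $f\in\Z^r$. If $\lambda_M$ is even, assume that $[f]=\kappa(M)$. Then $M\cong Q(f)\cup N$ as marked fillings, for some marked filling $N$ of $(Y(f),\varphi)$.
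\end{proposition}

\begin{proof}
We first embed $Q$. Take a collar of $Y$, and identify $K_0$ with a tubular neighbourhood of an interior circle that represents $1\in\pi_1(M)$. In the even case, the hypothesis provides a spin structure $\mathfrak s$ on $M$ with $\mathfrak s(s_i)=f_i\bmod2$ for all $i$. We then frame the circle so that $\mathfrak s$ restricts to $\mathfrak s_0$. Embed the $h_i$ as neighbourhoods of disjoint arcs. The homotopy class of each arc can be changed by any element of $\pi_1(M)$. So we can choose the arcs so that the embedding $Q\to M$ lifts to the $\Z$-covers in a way that extends the marking on every $Y_i$.

Set $M':=\overline{M\setminus Q}$. Up to a collar, this is the exterior of a $1$-complex in $M$. By general position, $\pi_1(M')\to\pi_1(M)$ is bijective and $\pi_2(M')\to\pi_2(M)$ is onto. The curves $c_i\subset\partial M'$ lie in $\ker\varphi$, so they bound generically immersed discs $\Delta_i\subset M'$.

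Next we arrange that $\Delta_i$ induces the framing of $c_i(f)$. Adding a local double point changes the induced framing by $\pm2$, so only the parity matters. In the even case, $\mathfrak s$ pulls back to the normal disc bundle of $\Delta_i$, so $\mathfrak s$ vanishes on $c_i$ with the induced framing. It also vanishes on $c_i(f)$, by~\eqref{eq:spin}. Hence the parity is correct. In the odd case, $M'$ contains an immersed sphere with odd normal Euler number, and tubing $\Delta_i$ into a copy of this sphere changes the parity.

The surfaces $\Sigma_k\subset\partial M'$ lift to the universal cover, so they define classes $d_k\in H_2(M')=\pi_2(M')$. These classes come from the boundary, so $d_i\cdot d_k=0$ for all $i,k$. Since $c_i$ meets $\Sigma_k$ in $\delta_{ik}$ points, suitable choices of lifts and orientations give $\Delta_i\cdot d_k=\delta_{ik}$.

By Theorem~\ref{thm:tools}~(e), the framed knots $c_i(f)$ bound disjoint framed embedded discs in $M'$ whose exterior $N$ has fundamental group $\Z$. The union of $Q$ with tubular neighbourhoods of these discs is a copy of $Q(f)$. The lift of this embedding marks $N$.
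\end{proof}

\subsection{Step 5: the general case}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
For (1), choose $f$ with $[f]=\kappa$ in the even case, and take $f=0$ in the odd case. By Lemma~\ref{lem:enlarge} we can regard $(P,\mu,\iota,j)$ as a gluing to the form of $W(f)$. Proposition~\ref{prop:existence} realises it by a marked filling $N$ of $(Y(f),\varphi)$, with $\ks(N)=\kappa$ in the odd case. By Lemma~\ref{lem:enlarge} again, $Q(f)\cup N$ is the required filling.

For (2), choose $f$ in the same way for $\kappa:=\kappa(M_0)=\kappa(M_1)$. Proposition~\ref{prop:split} gives decompositions $M_k=Q(f)\cup N_k$. By Lemma~\ref{lem:enlarge}, $G$ is an isometry $P_{N_0}\to P_{N_1}$ under $H_2(W(f))$. In the odd case $\ks(N_0)=\ks(N_1)$, and in the even case the $\kappa(N_k)$ lie in the trivial group. Proposition~\ref{prop:uniqueness} gives a marking-preserving homeomorphism $N_0\to N_1$ rel.\ boundary that induces $G$. Extend it by the identity of $Q(f)$.
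\end{proof}

\section{The algebra of gluings}\label{sec:algebra}

In this section we prove Theorem~\ref{thm:algebra}. For a gluing $g=(P,\mu,\iota,j)$, set
\[p:=j^*\mu\colon P\to V^*\qquad\text{and}\qquad q:=\iota^*\mu\colon P\to H^*.\]
Both maps are onto, and
\[pj=\alpha,\qquad q\iota=\lambda,\qquad\ker p=\iota(H),\qquad\ker q=j(V).\]
The last equality holds because $j(V)\subset\ker q$ are summands of the same rank. The isomorphism $\partial g$ is given by $[q(x)]\mapsto[p(x)]$. We will use that
\begin{equation}\label{eq:fibre}
(p,q)(P)=\{(y,z)\in V^*\oplus H^*\mid[y]=\partial g([z])\}.
\end{equation}
Indeed, given such a pair $(y,z)$, choose $x$ with $q(x)=z$. Then $y-p(x)=\alpha(v)$ for some $v\in V$, and $x+j(v)$ maps to $(y,z)$.

\begin{proof}[Proof of Theorem~\ref{thm:algebra}~(1)]
Suppose that $\partial g=b$. Since $H^*$ is free, \eqref{eq:fibre} provides a section $s$ of $q$ with $ps=B$. Use $j$ and $s$ to identify $P$ with $V\oplus H^*$. Then
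\begin{equation}\label{eq:blocks}
\mu=\begin{pmatrix}\alpha&B\\B^*&C\end{pmatrix},\qquad\iota=\begin{pmatrix}E\\ \lambda\end{pmatrix},\qquad j=\begin{pmatrix}1\\0\end{pmatrix}
\end{equation}
for some $E$ and some Hermitian $C$. The identity $\mu\iota=q^*=\bsm0\\1\esm$ is the system~\eqref{eq:system}.

Conversely, given a solution, define $\mu$, $\iota$ and $j$ by~\eqref{eq:blocks}. The image of $\mu$ contains $0\oplus H$, and it projects onto $V^*$ because $b$ is onto. So $\mu$ is a surjection between free modules of equal rank, hence nonsingular. Then $\iota=\mu^{-1}\bsm0\\1\esm$ is a split injection with image $\ker(j^*\mu)$, and $\iota^*\mu\iota=\lambda$. This is a gluing, and it induces $b$.
\end{proof}

\begin{construction}\label{cons:action}
Let $g$ be a gluing, and let $\beta=\beta^*\colon H^*\to H$ satisfy $\lambda\beta\lambda=0$. Set
\[\beta\cdot g:=(P,\mu',\iota',j),\qquad\text{where}\quad\mu':=\mu+q^*\beta q\quad\text{and}\quad\iota':=\iota(1-\beta\lambda).\]
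We have $\mu'=\mu(1+\iota\beta q)$ and $(\iota\beta q)^3=0$, so $\mu'$ is nonsingular. Since $(\beta\lambda)^2=0$, the map $\iota'$ is a split injection with image $\iota(H)$. Moreover
\[\mu'j=p^*,\qquad\mu'\iota'=q^*(1+\beta\lambda)(1-\beta\lambda)=q^*,\qquad q\iota'=\lambda.\]
So $\beta\cdot g$ is a gluing with the same maps $p$ and $q$ as $g$, and therefore $\partial(\beta\cdot g)=\partial g$. As $(1-\beta\lambda)(1-\beta'\lambda)=1-(\beta+\beta')\lambda$, this defines an action of the additive group of all such $\beta$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}~(2)]
We first show that the action is transitive. Suppose that $\partial g_0=\partial g_1$. Define $G\colon P_0\to P_1$ on $j_0(V)$ by $Gj_0=j_1$. Use~\eqref{eq:fibre} to define it on a basis of a complement so that $p_1G=p_0$ and $q_1G=q_0$. The five lemma, applied to the sequences $0\to V\to P_k\to H^*\to0$, shows that $G$ is bijective. So we may assume that the two gluings share $P$, $j$, $p$ and $q$.

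Then $(\mu_1-\mu_0)j=0$, so $\mu_1=\mu_0+q^*\beta q$ for a Hermitian $\beta$. Hence
\[\mu_1\iota_0=q^*(1+\beta\lambda)=\mu_1\iota_1(1+\beta\lambda),\]
and so $\iota_0=\iota_1(1+\beta\lambda)$. Applying $q$ gives $\lambda\beta\lambda=0$. It follows that $\iota_1=\iota_0(1-\beta\lambda)$, so $g_1=\beta\cdot g_0$.

It remains to find the stabiliser of $g$. Let $G$ be an automorphism of $P$ with $G^*\mu G=\mu'$ and $Gj=j$. Then $pG=p$. Since $G^*\mu G\iota'=q^*$ and $G^*\mu\iota=(qG)^*$, the condition $G\iota'=\iota$ is equivalent to $qG=q$. So the isomorphisms $\beta\cdot g\to g$ are the automorphisms $G$ with
\[Gj=j,\qquad pG=p,\qquad qG=q,\qquad G^*\mu G=\mu'.\]
The first three conditions say exactly that $G=1+\iota\gamma q$ for some $\gamma\colon H^*\to H$ with $\lambda\gamma=0$. Such a $G$ is invertible, and $G^*\mu G=\mu+q^*(\gamma+\gamma^*)q$. Hence $\beta\cdot g\cong g$ if and only if $\beta$ vanishes in $\cS(\lambda)$.
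\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}~(3)]
Choose a basis of $H$, and consider the $\La$-modules of square matrices
\[\cN:=\{\beta\mid\lambda\beta\lambda=0\}\quad\supset\quad\cN_0:=\{\gamma+\gamma'\mid\lambda\gamma=0=\gamma'\lambda\}.\]
Both definitions commute with localisation. The localisation of $\La$ at a prime of height at most one is a principal ideal domain, and putting $\lambda$ in Smith normal form shows that $\cN$ and $\cN_0$ agree there. So the finitely generated module $\cN/\cN_0$ is supported at maximal ideals. These have finite residue fields, so $\cN/\cN_0$ is finite.

Therefore the Hermitian elements of $\cN_0$ span a subgroup $\cS_0\subset\cS(\lambda)$ of finite index. It is a finitely generated module over the Noetherian ring $\Z[t+t^{-1}]$. Let $\beta\in\cN_0$ be Hermitian and let $a\in\La$. Write $a\beta=\gamma+\gamma'$ with $\lambda\gamma=0=\gamma'\lambda$, and set $\gamma'':=\gamma+\gamma'^*$. Then $\lambda\gamma''=0$ and $(a+\bar a)\beta=\gamma''+\gamma''^*$. So both $2$ and $t+t^{-1}$ annihilate $\cS_0$, which is thus finite.
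\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}~(4)]
The surjection $H^*\to\coker\lambda\to\La^\rho$ splits. Its dual is a split injection with image $(\coker\lambda)^*=\ker\lambda$. So $\lambda=\lambda_0\oplus(0)^{\oplus\rho}$ with $\det\lambda_0\neq0$, and likewise $\alpha=\alpha_0\oplus(0)^{\oplus\rho}$. Write all maps as $2\times2$ block matrices accordingly. Since $b$ preserves torsion and is bijective on the free quotients, $B_{21}=0$ and $B_{22}$ is invertible.

The first equation of~\eqref{eq:system} says that $E_{12}=0$ and $E_{11}=-\alpha_0^{-1}B_{11}\lambda_0$. This last matrix has entries in $\La$, because $B$ descends to the cokernels. For any $C$, the bottom row of the second equation can be solved for $E_{21}$ and $E_{22}$. The top row says that
\[C_{11}=\lambda_0^{-1}+B_{11}^*\alpha_0^{-1}B_{11}.\]
The right hand side is Hermitian. It has entries in $\La$ exactly when $b$ restricts to an isometry $\partial\lambda\cong-\partial\alpha$.

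Finally, $\lambda\beta\lambda=0$ means that $\beta_{11}=0$, while $\lambda\gamma=0$ means that $\gamma_{11}=\gamma_{12}=0$. So $\cS(\lambda)$ is the group of Hermitian $\rho\times\rho$ matrices modulo those of the form $\eta+\eta^*$. The parities of the constant terms on the diagonal identify it with $\Z_2^\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forms}]
By Lemma~\ref{lem:homology} and Theorem~\ref{thm:main}, $\lambda$ is realised if and only if a gluing exists. For a gluing written as in~\eqref{eq:blocks}, the second block column of $\mu^{-1}$ is $\iota$, so its lower right block is $\lambda$. Conversely, a matrix $\mu$ as in the statement gives a gluing with $j=\bsm1\\0\esm$ and $\iota=\mu^{-1}\bsm0\\1\esm$. The last assertion follows from Theorem~\ref{thm:algebra}~(1) and~(4).
\end{proof}

\begin{remark}\label{rem:DM}
Let $M$ be a marked filling. Under $H_2(M,Y)\cong H_M^*$, the connecting homomorphism induces a map $D_M\colon\coker\lambda_M\to H_1(Y)$. This is the map that defines the automorphism invariant in~\cite{CPP}. A class $x\in P_M$ has images $q(x)\in H_2(M,Y)$ and $p(x)\in H_2(W,Y)$, and these have opposite boundaries. With our sign convention, the gluing of $M$ therefore induces $D_M$.

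This determines which isometries are realised. Let $M_0$ and $M_1$ be marked fillings with $\kappa(M_0)=\kappa(M_1)$, and let $F\colon\lambda_{M_0}\cong\lambda_{M_1}$ satisfy $D_{M_1}\circ(F^*)^{-1}=D_{M_0}$. A unique element of $\cS(\lambda_{M_0})$ carries the gluing of $M_0$ to $(P_{M_1},\mu_{M_1},\iota_{M_1}F,j_{M_1})$. By Theorem~\ref{thm:technical}~(2), this element vanishes if and only if $F$ is induced by a marking-preserving homeomorphism rel.\ boundary.
\end{remark}

\section{Nontrivial secondary invariants}\label{sec:examples}

To prove Theorem~\ref{thm:examples}, we need elements of $\cS(\lambda)$ that spin structures do not see and that cannot be undone by $\Aut(\lambda)$. They come from the ideal $I:=(2,1-t)$. Set
\[
v:=\begin{pmatrix}2\\1-t\end{pmatrix},\qquad u:=\begin{pmatrix}1-t^{-1}\\-2\end{pmatrix},\qquad\omega:=\begin{pmatrix}0&1\\1&-2\end{pmatrix}.
\]
Then $v^*\omega v=0$. Since $2$ and $1-t^{-1}$ are coprime in the unique factorisation domain $\La$, the kernel of $v^*\colon\La^2\to\La$ is generated by $u$.

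\begin{lemma}\label{lem:derivative}
Let $k\in\Z$, let $z=\bar z\in\La$, and let $\gamma$ be a $2\times2$ matrix with $v^*\gamma v=0$. If $k\omega=\gamma+\gamma^*+z\,uu^*$, then $k$ is even.
\end{lemma}

\begin{proof}
We have $\omega=\eta+\eta^*$ and $uu^*=\zeta+\zeta^*$, where
\[\eta:=\begin{pmatrix}0&0\\1&-1\end{pmatrix}\qquad\text{and}\qquad\zeta:=\begin{pmatrix}1-t&-2(1-t^{-1})\\0&2\end{pmatrix}.\]
Multiplying out gives $v^*\eta v=t-t^{-1}$ and $v^*\zeta v=-2(t-t^{-1})$. The matrix $k\eta-\gamma-z\zeta$ is skew-Hermitian. Every skew-Hermitian matrix over $\La$ has the form $\tau-\tau^*$, so
\[(k+2z)(t-t^{-1})=x-\bar x,\qquad\text{where }x:=v^*\tau v\in I^2=(4,\,2(1-t),\,(1-t)^2).\]
Differentiating at $t=1$ gives $2(k+2z(1))=2x'(1)$. Every element of $I^2$ has even derivative at $t=1$, so $k$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Take $e=0$ for the spin case and $e=1$ for the non-spin case. Consider the block diagonal matrix $J:=v^{\oplus n}\oplus(1)^{\oplus e}$, of size $(2n+e)\times(n+e)$, and set $\lambda:=3JJ^*$. This form is even if $e=0$ and odd if $e=1$. Lemma~\ref{lem:handles} gives a cap $W$ with form $\alpha=-\lambda$ for a ribbon pair $(Y,\varphi)$. The Alexander module of $Y$ modulo torsion is $(\La^2/\La v)^n\cong I^{\oplus n}$, which is not free.

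Let $g$ be the gluing~\eqref{eq:blocks} with $B=E=1$ and $C=0$. For $\epsilon\in\{0,1\}^n$ set
\[\beta_\epsilon:=\epsilon_1\omega\oplus\dots\oplus\epsilon_n\omega\oplus(0)^{\oplus e}.\]
Then $J^*\beta_\epsilon J=0$, so $\lambda\beta_\epsilon\lambda=0$. The gluing $\beta_\epsilon\cdot g$ has
\[\mu_\epsilon=\begin{pmatrix}-\lambda&1\\1&\beta_\epsilon\end{pmatrix}\qquad\text{and}\qquad\iota_\epsilon=\iota(1-\beta_\epsilon\lambda).\]
Theorem~\ref{thm:technical} realises it by a marked filling $M_\epsilon$. If $e=1$ we choose $\ks(M_\epsilon)=0$.

If $e=0$, then $\mu_\epsilon$ is even, so $M_\epsilon\cup W$ is spin. Its signature is zero by Novikov additivity, so again $\ks(M_\epsilon)=0$. As $W\to M_\epsilon\cup W$ is an isomorphism on $\pi_1$, a fixed spin structure on $W$ extends over every $M_\epsilon$. So these fillings induce a common spin structure on $Y$.

To prove (1), identify each $H_2(M_\epsilon)$ with $H$ using $\iota_\epsilon$. We check that the sequence~\eqref{eq:compatible} is then independent of $\epsilon$. Its middle map is $\lambda$. Its last map is induced by $\partial(\beta_\epsilon\cdot g)=\partial g$, by Remark~\ref{rem:DM}. Its first map sends $y\in H_2(Y)$ to the unique $h\in H$ with $\iota_\epsilon h=jy_W$, where $y_W\in V$ is the image of $y$. This $h$ lies in $\ker\lambda$, where $\iota_\epsilon$ agrees with $\iota$. So $h$ does not depend on $\epsilon$.

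To prove (2), suppose that $M_{\epsilon'}$ and $M_\epsilon$ are homotopy equivalent rel.\ boundary. Since $Y$ is connected, the equivalence has a lift that preserves the markings. It induces an isometry under $V$, that is, a matrix $G=\bsm1&\gamma\\0&\delta\esm$ with $G^*\mu_\epsilon G=\mu_{\epsilon'}$. Comparing blocks gives
\begin{equation}\label{eq:example}
\delta=1+\lambda\gamma\qquad\text{and}\qquad\beta_{\epsilon'}=\gamma+\gamma^*+\gamma^*\lambda\gamma+\delta^*\beta_\epsilon\delta.
\end{equation}

We claim that $a:=J^*\gamma J$ vanishes. Note that $\delta J=J(1+3a)$. Multiplying the second equation by $J^*$ on the left and by $J$ on the right therefore gives $a+a^*+3a^*a=0$. Equivalently,
\[(1+3a)^*(1+3a)=1.\]
The constant terms on the diagonal show that, in each column of $1+3a$, the squares of all the coefficients of all the entries sum to one. Each diagonal entry of $1+3a$ has constant term congruent to $1$ modulo $3$. So this constant term equals $1$, and all the other coefficients vanish. This proves the claim.

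Set $w:=\gamma^*J$, so that $J^*w=a^*=0$ and $\delta=1+3Jw^*$. Set also $\gamma':=\gamma+3wJ^*\beta_\epsilon$, so that $J^*\gamma'J=0$. Then~\eqref{eq:example} becomes
\[\beta_{\epsilon'}-\beta_\epsilon=\gamma'+\gamma'^*+3ww^*.\]
Consider the $i$th diagonal $2\times2$ block of this equation. The corresponding two rows of $w$ form a matrix $w_i$ with $v^*w_i=0$. Its columns are multiples of $u$, so $3w_iw_i^*=z\,uu^*$ for some $z=\bar z$. The corresponding block $\gamma'_{ii}$ satisfies $v^*\gamma'_{ii}v=0$. Lemma~\ref{lem:derivative} now shows that $\epsilon_i'-\epsilon_i$ is even for every $i$. Hence $\epsilon'=\epsilon$.
\end{proof}

\end{document}
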